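\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Transport without time averaging]{Transport without time averaging for random mosaic operators of any period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on $\Z$ whose potential is iid on $p\Z$ and zero elsewhere. For every $p\ge2$ and every bounded nonconstant law, almost surely, the position moments of all nonzero finitely supported states satisfy
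\[
 \lim_{t\to\infty}\frac{\log M_q(t;f)}{q\log t}
 =\max\Bigl\{0,\frac23-\frac{\nu(f)}{3q}\Bigr\},
\]
with no average over time. The explicit integer $\nu(f)$ is even for centered laws and odd otherwise. The moments are bounded when $2q<\nu(f)$. For laws with nonzero mean we find the leading term: $M_q(t;f)\sim Ct^{(2q-\nu(f))/3}$ when $2q>\nu(f)$, with $C$ given by the Green function of a stochastic Dirac operator. In particular, a particle started off $p\Z$ then obeys a diffusion law for its second moment, with a deterministic constant. Nakano and Xia had obtained the time-averaged exponents for $p=2$ and strictly positive laws.
\end{abstract}
\maketitle

\section{Introduction and main results}

An iid potential on the line localizes all eigenfunctions, even when its law is singular \cite{CKM}. If the randomness occupies only every $p$th site, some free waves vanish on all the random sites and are not scattered. The localization length diverges near their energies, and a small part of a wave packet keeps spreading. We determine the size of this effect at each large time.

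\subsection{The model}
Fix $p\ge2$ and consider, on $\ell^2(\Z)$,
\[
 (Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad V(pm)=v_m,\quad V=0\text{ off }p\Z .
\]
Our only assumption is that
\begin{equation}\label{eq:law}
 \text{the $v_m$ are real, iid, bounded and not almost surely constant.}
\end{equation}
Write $\bar v=\E v_0$ and $\sigma^2=\operatorname{Var}v_0$. The critical energies are $E_j=2\cos(\pi j/p)$, $1\le j\le p-1$. For finitely supported $f\ne0$ and $q>0$, put $\psi_t=e^{-itH}f$, $\jb n=1+|n|$, and
\[
 M_q(t;f)=\sum_n\jb n^q|\psi_t(n)|^2,\qquad
 \M_q(T;f)=\frac2T\int_0^\infty e^{-2t/T}M_q(t;f)\,dt .
\]

\subsection{Earlier work}
Periodically diluted chains were studied by Hilke \cite{Hilke}, and numerically by Nguyen--Kim \cite{NK}. For random polymers, whose critical energies are elliptic, matching bounds on time-averaged moments are proved in \cite{JSS,JS}. At parabolic critical energies, Drabkin--Kirsch--Schulz-Baldes \cite{DKSB} proved a time-averaged lower bound for the Kronig--Penney model with nonzero mean. Li--Wang--Zhang \cite{LWZ} proved time-averaged upper and lower bounds, which do not match, for divergence-type operators.

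The closest work is that of Nakano--Xia \cite{NX}. For $p=2$ and $0<a\le v_m\le b$, they found the almost-sure growth exponents of $\M_q(T;f)$ for all finitely supported $f$. Their upper bound loses $T^{o(1)}$ and their lower bound loses a power of $\log\log T$. In \cite[Section~6.4]{NX} they ask about pointwise-in-time behavior, larger periods, leading constants, removal of the double logarithm, and subpower growth of the low moments. The two theorems below address these five questions and remove the sign condition.

\subsection{Transport exponents}
As in \cite{NX}, write $f=A_f(H)\delta_{-1}+B_f(H)\delta_0$ with polynomials $A_f,B_f$. Let $r_j,s_j\in\{0,1,\dots,\infty\}$ be their orders of vanishing at $E_j$, and define
\[
 \nu_j(f)=\begin{cases}\min\{4r_j+1,\,4s_j+3\},&\bar v\ne0,\\
 \min\{6r_j+2,\,6s_j+4\},&\bar v=0,\end{cases}
 \qquad \nu=\nu(f)=\min_j\nu_j(f).
\]
For $p=2$ and $\bar v\neq0$ this is the index of \cite{NX}, after a shift by one site.

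\begin{theorem}\label{thm:exp}
Assume \eqref{eq:law}. Almost surely, for all finitely supported $f\ne0$ and all $q>0$,
\[
 \lim_{t\to\infty}\frac{\log M_q(t;f)}{q\log t}
 =\max\Bigl\{0,\frac23-\frac{\nu(f)}{3q}\Bigr\}.
\]
Moreover, $\sup_{t\in\R}M_q(t;f)<\infty$ whenever $2q<\nu(f)$.
\end{theorem}

Averaging in time gives the same exponents for $\M_q$. For point sources,
\[
 |A_{\delta_n}(E_j)|=\frac{|\sin(\pi jn/p)|}{\sin(\pi j/p)},\qquad |B_{\delta_{pm}}(E_j)|=1 .
\]
So if $\bar v\ne0$, the second moment has growth power $1$ for $n\notin p\Z$ and $1/3$ for $n\in p\Z$. If $\bar v=0$, these powers are $2/3$ and $0$.

\subsection{Leading asymptotics}
Put
\[
 \sN=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad J=\sN-\sN^t,\quad
 S_1=\sN+\sN^t,\quad S_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For $\eta>0$ and independent two-sided Brownian motions $W_1,W_2$, consider the Stratonovich equation
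\begin{equation}\label{eq:dirac}
 dY=-i\eta JY\,dx+S_1Y\circ dW_1+S_2Y\circ dW_2 .
\end{equation}
It is the eigenvalue equation, at energy $i\eta$, of the stochastic Dirac operator of Dumaz--Labb\'e \cite{DL}. Let $Y^\pm$ be nonzero solutions that are square integrable at $\pm\infty$, and set
\begin{equation}\label{eq:g}
 g_\eta(x)=\frac{Y^\pm(x)Y^\mp(0)^t}{\det(Y^+,Y^-)}\quad(\pm x>0),\qquad
 \Phi_q(\eta)=\eta\,\E\int_\R|x|^q\|g_\eta(x)e_1\|^2dx .
\end{equation}
The function $\Phi_q$ does not depend on the model. The model enters through
\[
 a_j=\frac{2p}{4-E_j^2},\qquad \xi_j=\frac{8|\bar v|}{\sigma^2a_j},\qquad
 \eta_j=\frac{4|\bar v|^{3/2}}{\sigma^2a_j^{1/2}},
\]
and the state enters through
\[
 c_j(f)=\begin{cases}
 (|\bar v|/a_j)^{1/2}\,\bigl|A_f^{(r_j)}(E_j)/r_j!\bigr|^2,&r_j\le s_j,\\[2pt]
 (a_j/|\bar v|)^{1/2}\,\bigl|B_f^{(s_j)}(E_j)/s_j!\bigr|^2,&r_j>s_j .
 \end{cases}
\]

\begin{theorem}\label{thm:sharp}
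Assume \eqref{eq:law} and $\bar v\ne0$. Almost surely, the following holds for all finitely supported $f\ne0$ and all $q>0$, with $\alpha=(2q-\nu(f))/3$.
\begin{enumerate}
\item[(i)] If $\alpha>0$, then
\[
 \lim_{t\to\infty}\frac{M_q(t;f)}{t^{\alpha}}
 =\mathcal K_{q,\alpha}\sum_{j:\,\nu_j(f)=\nu(f)}c_j(f)\,(p\xi_j)^q\,\eta_j^{-\alpha},
\]
where
\[
 \mathcal K_{q,\alpha}=\frac{2^{\alpha+1}}{3\pi\Gamma(\alpha+1)}
 \int_0^\infty\eta^{\alpha-1}\Phi_q(\eta)\,d\eta\in(0,\infty).
\]
\item[(ii)] If $\alpha=0$, then $\M_q(T;f)\to\infty$. Hence $M_q(\cdot\,;f)$ is bounded if and only if $2q<\nu(f)$.
\end{enumerate}
\end{theorem}

The limit in (i) is unchanged if $\jb n$ is replaced by $|n|$, so the double logarithm in \cite[Theorem~1.2]{NX} is not needed for the growing moments. The limit depends on the sample only through $A_f,B_f$, and it is deterministic for point sources. For example, if $n\notin p\Z$, then almost surely
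\[
 \lim_{t\to\infty}\frac{M_2(t;\delta_n)}t
 =64\,\mathcal K_{2,1}\,\frac{|\bar v|}{\sigma^2}
 \sum_{j=1}^{p-1}\sin^2\frac{\pi j}p\,\sin^2\frac{\pi jn}p .
\]

\subsection{The scales and the plan of the proof}
Throughout, $d=2$ if $\bar v\ne0$ and $d=3$ if $\bar v=0$. Heuristically, energies at distance $h^d$ from $E_j$ carry spectral mass $h^{\nu_j}$, have localization length $h^{-2}$, and reach that length at time $h^{-3}$. The case $d=3$ is the band-edge scaling of Derrida--Gardner \cite{DG}. Taking $h=t^{-1/3}$ predicts the power $\alpha$. When $d=2$, the relevant window has width $h^2$, but the dynamics resolves energies on the finer scale $h^3$. Many almost independent energies therefore contribute, which explains the almost-sure limit.

Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:growth} the growth of transfer matrices. Section~\ref{sec:upper} proves the upper bounds in Theorem~\ref{thm:exp}, and Section~\ref{sec:centered} the lower bound for centered laws. Section~\ref{sec:lln} proves a law of large numbers over energies. Section~\ref{sec:sharp} combines it with a Tauberian argument to prove Theorem~\ref{thm:sharp}, which contains the remaining lower bound.

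From \cite{NX} we take the polynomial channels, the comparison \eqref{eq:realroots}, the martingale in Lemma~\ref{lem:mean}, and the smoothing estimate \eqref{eq:poisson}. Other sources are named where they are used.

\section{Preliminaries}\label{sec:prelim}

Fix $K\ge4$ with $\|H\|\le K/2$ for every configuration, and let $h(E)=\min_j|E-E_j|^{1/d}$. Cell $m$ is $\{pm,\dots,pm+p-1\}$, and $m(n)=\lfloor n/p\rfloor$. We write $O(T^{-\infty})$ for a quantity that is $O(T^{-A})$ for every $A$, and similarly $O(h^\infty)$ as $h\to0$. Let
\[
 \T=\{e^{\sqrt n}:n\ge1\}.
\]
By Borel--Cantelli, nonnegative random variables with mean $O(T^{-\infty})$ are almost surely $O(T^{-\infty})$ along $\T$. The almost-sure events below do not involve $f$ or $q$, and their auxiliary parameters may be taken rational. Constants in pathwise bounds may depend on the sample and on $f,q$.

\subsection{Channels and resolvents}
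The three-term recurrence generates every $\delta_n$ from $\delta_{-1},\delta_0$ over $\C[H]$, so $A_f,B_f$ exist. Let $u^A_z,u^B_z$ be the formal solutions of $Hu=zu$ with $(u(0),u(-1))=(0,1)$ and $(1,0)$. Pairing with them gives
\begin{equation}\label{eq:pair}
 A_f(z)=\sum_nf(n)u_z^A(n),\qquad B_f(z)=\sum_nf(n)u_z^B(n).
\end{equation}
This proves uniqueness and, with \eqref{eq:cell} below, the point-source values in the introduction.

Let $G(n,k;z)$ be the kernel of $(H-z)^{-1}$ and let $u_z=(H-z)^{-1}f$. By polynomial division there is a finite set $F_f$ such that
\begin{equation}\label{eq:tail}
 u_z(n)=A_f(z)G(n,-1;z)+B_f(z)G(n,0;z)\qquad(n\notin F_f).
\end{equation}
For $z=E+i/T$ we have $u_z=i\int_0^\infty e^{itz}\psi_t\,dt$. Hence, for $t>0$ and $n\notin\operatorname{supp}f$,
\begin{equation}\label{eq:fourier}
 e^{-t/T}\psi_t(n)=\frac1{2\pi i}\int_\R e^{-itE}u_z(n)\,dE,\qquad
 \int_0^\infty e^{-2t/T}|\psi_t(n)|^2dt=\frac1{2\pi}\int_\R|u_z(n)|^2dE .
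\end{equation}
The Neumann series gives $|u_z(n)|\le C2^{-|n|}E^{-2}$ for these $n$ and $|E|\ge K$. The exponential series shows that $\psi_t$ decays faster than any exponential. It also shows that cells $|m|>T^2$ contribute $O(T^{-\infty})$ to every moment when $|t|\le T$.

\subsection{Normalized transfer matrices}
Let $E_j$ be a critical energy nearest to $z$, and put $\zeta=z-E_j$ and $a=a_j$. For a scale $h>0$ and a sequence $u$, set
\[
 w_m=(-1)^{jm}\bigl(u(pm)/h,\ u(pm-1)\bigr)^t .
\]
Let $\Lambda_x=I+x\sN$ and $P_n(2\cos k)=\sin((n+1)k)/\sin k$. If $Hu=zu$, then $w_{m+1}=C_{v_m}w_m$, where
\begin{equation}\label{eq:cell}
 C_v=(-1)^j\begin{pmatrix}P_p(z)&-P_{p-1}(z)/h\\hP_{p-1}(z)&-P_{p-2}(z)\end{pmatrix}\Lambda_{hv}
 =\Bigl(I+\frac{a\zeta}h\sN^t+O(|\zeta|)\Bigr)\Lambda_{hv}.
\end{equation}
The expansion holds for $|\zeta|\le h\le1$, and its remainder has bounded $z$-derivative there. Indeed, the zeros of $P_{p-1}$ are exactly the $E_j$, and $P_p=-P_{p-2}=(-1)^j$, $P_{p-1}'=-(-1)^ja_j$ at $E_j$. Note that $\det C_v=1$.

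Let $U_{m,k}$ be the product taking $w_k$ to $w_m$, and $U_m=U_{m,0}$. For fixed $h$, each nonconstant entry of $U_m$ is a multiple of the characteristic polynomial of a finite Jacobi matrix. Its zeros are real, so
\begin{equation}\label{eq:realroots}
 \|U_m(E+i\varepsilon)\|\ge2^{-1/2}\|U_m(E)\| .
\end{equation}

\begin{lemma}\label{lem:mean}
Let $\bar C=C_{\bar v}$. If $N\le2h^{-2}$ and $\|\bar C^n\|\le b$ for $0\le n\le N$, then for every $k\ge2$,
\[
 \E\max_{0\le n\le N}\|U_n-\bar C^n\|^k\le C_{k,b}\,(Nh^2)^{k/2}.
\]
\end{lemma}
\begin{proof}
Since $C_v=\bar C(I+h(v-\bar v)\sN)$, the process $Z_n=\bar C^{-n}U_n$ is a martingale with $\|Z_{n+1}-Z_n\|\le Cb^2h\|Z_n\|$. For $n\le N$, Burkholder's and H\"older's inequalities give
\[
 \E\max_{i\le n}\|Z_i-I\|^k\le C(Nh^2)^{k/2-1}h^2\sum_{i<n}\E\|Z_i\|^k .
\]
Now apply Gronwall's lemma.
\end{proof}

Take $z=E$ real and $h=h(E)$ small. If $d=3$, then $\bar C=I+O(h^2)$, and the lemma applies with $N=\lceil h^{-2}\rceil$. If $d=2$, then
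\begin{equation}\label{eq:meanmatrix}
 \bar C=I+h\bigl(\bar v\sN+a\operatorname{sgn}(\zeta)\sN^t\bigr)+O(h^2),
\end{equation}
so $\bar C$ has an eigenbasis with bounded condition number. Its eigenvalues are $e^{\pm i\kappa}$ on the \emph{elliptic side} $\bar v\zeta<0$, and $e^{\pm\kappa}$ on the \emph{hyperbolic side} $\bar v\zeta>0$. In both cases $\kappa=\sqrt{a|\bar v|}\,h+O(h^2)$. On the elliptic side the lemma again applies with $N=\lceil h^{-2}\rceil$.

On the hyperbolic side, for any $N\ge1$, outside an event of probability $N\cdot O(h^\infty)$,
\begin{equation}\label{eq:hyp}
 \|U_{\pm N}\|\ge ce^{cNh},\qquad
 \max_\pm\|U_{\pm N}w\|\ge ce^{cNh}\|w\|\quad\text{for all }w .
\end{equation}
To see this, cut $[-N,N]$ into stretches of $n=\lceil2/\kappa\rceil$ cells, starting from $0$. By the lemma, outside such an event every stretch has product within $h^{1/4}$ of $\bar C^n$. In the eigenbasis, each product preserves the cone $|x_1|\ge|x_2|$ and at least doubles lengths in it. Its inverse does the same for $|x_1|\le|x_2|$. Incomplete stretches have bounded products because $C_v=I+O(h)$.

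\subsection{Flux and the Green matrix}
For $w=(w^{(1)},w^{(2)})^t\in\C^2$ let $\phi(w)=\im(\overline{w^{(1)}}w^{(2)})$. This flux is invariant under $\mathrm{SL}(2,\R)$. Comparing the imaginary parts of the slopes $w^{(2)}/w^{(1)}$ gives
\begin{equation}\label{eq:det}
 |\det(w,w')|^2\ge4|\phi(w)\phi(w')|\qquad\text{if }\phi(w)\phi(w')\le0 .
\end{equation}
Let $z=E+i\varepsilon$ with $|E|\le K$ and $0<\varepsilon\le1$. Let $u^\pm$ be the solutions that are square summable at $\pm\infty$, with vectors $w_m^\pm$. Summation by parts gives
\begin{equation}\label{eq:flux}
 h\phi(w_m^+)=\varepsilon\sum_{n\ge pm}|u^+(n)|^2,\qquad
 h\phi(w_m^-)=-\varepsilon\sum_{n<pm}|u^-(n)|^2 .
\end{equation}
Define
\[
 Q_m^\pm=\frac{\|w_m^\pm\|}{|\phi(w_m^\pm)|^{1/2}},\qquad
 \G_m=\frac{w_m^\pm(w_0^\mp)^t}{\det(w^+,w^-)}\quad(\pm m>0).
\]
By \eqref{eq:tail}, for large $|m|$ the vectors attached to $u_z$ are
\begin{equation}\label{eq:source}
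 w_m=\pm h^{-1}\G_m\bigl(hB_f(z),\,A_f(z)\bigr)^t .
\end{equation}

\begin{lemma}\label{lem:green}
For bounded $h$ we have $(Q_m^\pm)^2\le C/(\varepsilon h)$. For $k\le m$,
\begin{equation}\label{eq:apriori}
 \|w_m^+\|\|w_k^-\|\le\tfrac12Q_m^+Q_k^-\,|\det(w^+,w^-)| .
\end{equation}
If $\pm m>0$ and $Q=\max\{Q_0^+,Q_0^-,Q_m^+,Q_m^-\}$, then
\begin{equation}\label{eq:green}
 \|\G_m\|\le\frac{Q^4}{\|U_m(E)\|},\qquad
 \|\G_m\|^2\le Q^4\,\frac{\phi(w_m^\pm)}{\phi(w_0^\pm)} .
\end{equation}
\end{lemma}
\begin{proof}
For the first bound, keep two terms of each sum in \eqref{eq:flux}. Inequality \eqref{eq:det} at $m$, with $|\phi(w_k^-)|\le|\phi(w_m^-)|$, gives \eqref{eq:apriori}. The same inequality at $0$ gives the second bound in \eqref{eq:green}. Expanding a vector in the basis $w_0^\pm$ shows that
\[
 \|U_m(z)\|\le\frac{\|w_m^+\|\|w_0^-\|+\|w_m^-\|\|w_0^+\|}{|\det(w^+,w^-)|}.
\]
Multiply by $\|\G_m\|$ and use \eqref{eq:apriori}. This gives $\|\G_m\|\|U_m(z)\|\le Q^4/2$, and \eqref{eq:realroots} finishes the proof.
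\end{proof}

\subsection{Regular blocks and spectral mass}
Let $h\le1$ and $\varsigma_n=h(v_m+\dots+v_{m+n-1})$. Suppose that $b\ge1$, that $|\varsigma_n|\le b$ for $n\le N$, and that $b^2N|\zeta|\le h$. Conjugating \eqref{eq:cell} by the shears $\Lambda_{\varsigma_n}$ gives
\begin{equation}\label{eq:shear}
 U_{m+n,m}=\Lambda_{\varsigma_n}\bigl(I+O(b^2N|\zeta|/h)\bigr)\qquad(0\le n\le N).
\end{equation}
A \emph{block} at scale $h$ consists of $\ell=\lceil h^{1-d}\rceil$ consecutive cells $m,\dots,m+\ell-1$. Call it \emph{$b$-regular} if the numbers $\varsigma_1,\dots,\varsigma_\ell$ have modulus at most $b$ and empirical variance at least $b^{-2}$.

\begin{lemma}\label{lem:regular}
There are $c_0>0$ and $b_0\ge1$ such that the following holds for small $h$.
\begin{enumerate}
\item[(i)] If a block is $b$-regular and $|\zeta|\le c_0b^{-5}h^d$, then every solution of $Hu=zu$ satisfies
\begin{equation}\label{eq:observe}
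 \sum_{n\in\mathrm{block}}|u(n)|^2\ge cb^{-6}\ell\max_{0\le i\le\ell}\|w_{m+i}\|^2 .
\end{equation}
\item[(ii)] A block is $b_0$-regular with probability $1-O(h^\infty)$ if $d=2$, and with probability at least $1/2$ if $d=3$. If $d=3$ and $0<\gamma<1$, it is $h^{-\gamma}$-regular with probability $1-O(h^\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le i\le\ell$, the number $w^{(2)}_{m+i}$ is, up to sign, a value of $u$ in the block. By \eqref{eq:shear} it equals $w_m^{(2)}+\varsigma_iw_m^{(1)}+O(c_0b^{-2})\|w_m\|$. The form $\ell^{-1}\sum_i|x_2+\varsigma_ix_1|^2$ has determinant at least $b^{-2}$ and trace at most $2b^2$. So it is at least $\|x\|^2/(2b^4)$. Since $\|w_{m+i}\|\le Cb\|w_m\|$, (i) follows for small $c_0$.

If $d=2$, Hoeffding's inequality gives $\max_n|\varsigma_n-\bar vnh|\le h^{1/4}$ with probability $1-O(h^\infty)$. If $d=3$, the first claim is a consequence of Donsker's theorem. For the second, Hoeffding's inequality controls $\max|\varsigma_n|$. Split the block into about $h^{-\gamma/2}$ equal parts. Independently, and with probability at least $1/2$, each part has empirical variance at least $ch^{\gamma/2}$. One such part makes the total variance at least $ch^\gamma\ge h^{2\gamma}$.
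\end{proof}

In the setting of (i) with $b=b_0$, \eqref{eq:flux} and \eqref{eq:observe} give
\begin{equation}\label{eq:drop}
 \phi(w^+_{m+\ell})\le(1-c\varepsilon h^{-d})\,\phi(w_m^+).
\end{equation}
The same holds for $|\phi(w^-)|$ in the opposite direction.

\begin{lemma}\label{lem:mass}
Let $\mu_f$ be the spectral measure of $f$. Almost surely, for all $f$, $j$, $\gamma>0$ and $0<h\le1$,
\begin{equation}\label{eq:mass}
 \mu_f([E_j-h^d,E_j+h^d])\le
 \begin{cases}Ch^{\nu},&d=2,\\C_\gamma h^{\nu-\gamma},&d=3.\end{cases}
\end{equation}
If $d=2$, $z=E+i/T$ and $1/T\le h^2$, then also
\begin{equation}\label{eq:poisson}
 \frac1T\int_{|E-E_j|\le h^2}\sum_{n\notin F_f}|u_z(n)|^2dE\le Ch^\nu .
\end{equation}
\end{lemma}
\begin{proof}
Put $b=b_0$ if $d=2$ and $b=h^{-\gamma}$ if $d=3$. Almost surely, for all small dyadic $h$, both blocks adjacent to the bond $(-1,0)$ are $b$-regular. Take $z=E_j+i\varepsilon$ with $\varepsilon=c_0b^{-5}h^d$. Then \eqref{eq:flux} and \eqref{eq:observe} give $(Q_0^\pm)^2\le Cb^{11}$. By \eqref{eq:apriori},
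\[
 |G(-1,-1;z)|\le Cb^{11}h^{-1},\qquad |G(0,0;z)|\le Cb^{11}h .
\]
Since $\mu_{\delta_k}([E_j-\varepsilon,E_j+\varepsilon])\le2\varepsilon\im G(k,k;z)$, this proves \eqref{eq:mass} for $\delta_{-1}$ and $\delta_0$, whose indices are $d-1$ and $d+1$. The general case follows from $\mu_f\le2|A_f|^2\mu_{\delta_{-1}}+2|B_f|^2\mu_{\delta_0}$.

For \eqref{eq:poisson}, use \eqref{eq:tail} with $|A_f(z)|\le Ch^{2r_j}$ and $|B_f(z)|\le Ch^{2s_j}$. The Poisson kernel integrated over the window is at most $C\min\{1,h^4(E'-E_j)^{-2}\}$ at spectral value $E'$. Its integrals against $\mu_{\delta_{-1}}$ and $\mu_{\delta_0}$ are $O(h)$ and $O(h^3)$, by \eqref{eq:mass} and a dyadic decomposition.
\end{proof}

\section{Uniform growth of transfer products}\label{sec:growth}

Let $\mathrm{SL}(2,\R)$ act unitarily on $L^2(\R^2)$ by $\pi(U)g=g\circ U^{-1}$, and put $\Pi=\E\,\pi(C_{v_0})$. The use of this operator goes back to Furstenberg \cite{Fu}. Shubin--Vakilian--Wolff \cite{SVW} estimated its norm for Anderson--Bernoulli models. We need a version that is uniform up to the critical energies.

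\begin{proposition}\label{prop:gap}
Uniformly in noncritical $E\in[-K,K]$, with $h=h(E)$,
\[
 \E\|U_{\pm N}(E)\|^{-1}\le\|\Pi^N\|\le Ce^{-cNh^2}\qquad(N\ge1).
\]
\end{proposition}
\begin{proof}
For $g=\pi^{-1/2}e^{-|x|^2/2}$ one computes $\langle g,\pi(U)g\rangle=2/(\|U\|+\|U\|^{-1})\ge\|U\|^{-1}$. This gives the first inequality, since $\|U_{-N}\|$ has the law of $\|U_N\|$.

\emph{Step 1.} There are a constant $b$ and a length $\ell=\ell(E)$, with $\ell h^2\le C$, such that with probability at least $1/2$,
\begin{equation}\label{eq:transversal}
 \|U_\ell\|\le b,\qquad |(U_\ell)_{12}|\ge1/b .
\end{equation}
For small $h$ take $\ell=\lceil\theta h^{1-d}\rceil$, with $\theta$ a small constant. With probability at least $1/2$ we have $\max_{n\le\ell}|\varsigma_n|\le1/4$; for $d=3$ this is Kolmogorov's inequality. Then \eqref{eq:shear} gives $\|U_n-I\|\le1/2$ for $n\le\ell$. The vectors $w_n=U_ne_2$ satisfy $w_n^{(2)}\ge1/2$ and
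\[
 w_{n+1}^{(1)}-w_n^{(1)}=(a\zeta/h)\bigl(w_n^{(2)}+O(h)\bigr).
\]
Hence $|w_\ell^{(1)}|\ge a\theta/4$. For $h$ bounded below take $\ell=1$, since $|P_{p-1}(E)|$ is then bounded below.

\emph{Step 2.} It suffices to prove $\|\Pi^{2\ell}\|^2\le1-\delta\ell h^2$ for a fixed small $\delta>0$. Suppose that a unit vector $g$ violates this. Put $g_i=\Pi^ig$. For an independent copy $v'$ of $v_0$,
\[
 \Delta_i:=\|g_i\|^2-\|g_{i+1}\|^2=\tfrac12\E\|\pi(\Lambda_{h(v_0-v')})g_i-g_i\|^2 .
\]
Some $i<\ell$ has $\Delta_i+\Delta_{i+\ell}\le\delta h^2$. Because the law is nonconstant, there is $x$ with $|x|\ge c$ and $\|\pi(\Lambda_{hx})g_i-g_i\|\le C\sqrt\delta\,h$. Let $s_0=16b^2$. Taking $O(1/h)$ powers of this shear produces $s$ with $|s|\ge s_0$ and $\|\pi(\Lambda_s)g_i-g_i\|\le C\sqrt\delta$.

Let $\mathcal C=\{|x_2|<s_0|x_1|/2\}$. The cones $\mathcal C$ and $\Lambda_{\pm s}\mathcal C$ are pairwise disjoint, so
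\[
 \|1_{\mathcal C}\,g_i\|^2\le\tfrac13+C\sqrt\delta .
\]
The same argument applies to $g_{i+\ell}$. Also
\[
 \E\|\pi(U_\ell)g_i-g_{i+\ell}\|^2=\|g_i\|^2-\|g_{i+\ell}\|^2\le C\delta .
\]
So some $U$ obeying \eqref{eq:transversal} has $\|\pi(U)g_i-g_{i+\ell}\|\le C\sqrt\delta$. It follows that $\|1_{U^{-1}\mathcal C}\,g_i\|^2\le\frac13+C\sqrt\delta$.

If $0\ne x\notin\mathcal C$, then $|(Ux)_1|\ge|x_2|/(2b)$ and $|(Ux)_2|\le2b|x_2|$, so $Ux\in\mathcal C$. Thus $\mathcal C$ and $U^{-1}\mathcal C$ cover $\R^2\setminus\{0\}$. This gives $1-C\delta\le\|g_i\|^2\le\frac23+C\sqrt\delta$, which is false for small $\delta$.
\end{proof}

\section{Upper bounds without time averaging}\label{sec:upper}

\subsection{A tail bound uniform in time}
Write $|u|_m^2=|u(pm)|^2+|u(pm-1)|^2$. Fix $A>0$ and $0<\gamma<1/4$. Call $E$ \emph{$N$-exceptional at $m$} if some nonzero real solution of $Hu=Eu$ satisfies
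\[
 |u|_{m-N}^2+|u|_{m+N}^2\le N^{2A}|u|_m^2 .
\]
Let $I_N=\{E\in[-K,K]:Nh(E)^2\ge N^\gamma\}$.

\begin{lemma}\label{lem:fixed}
Uniformly in $E\in I_N$, the probability that $E$ is $N$-exceptional at a given cell is $O(N^{-\infty})$.
\end{lemma}
\begin{proof}
Take the cell to be $0$, and $h=h(E)\ge N^{-1/2}$. On the event in question, some real unit vector $w$ has $\|U_{\pm N}w\|\le N^{A+1}$. If $E$ is on a hyperbolic side and $h<N^{-1/4}$, then \eqref{eq:hyp} applies. We exclude this case.

Put $n=\lceil N^{\gamma/2}h^{-2}\rceil\le N/2$ and $D=e^{c_1Nh^2}$, with $c_1$ small. Outside an event of probability $O(N^{-\infty})$,
\[
 \|U_{-N}\|\ge D^6,\qquad\|U_{N,n}\|\ge D^6,\qquad\|U_n\|\le D .
\]
The first two bounds follow from Proposition~\ref{prop:gap}. If $h\ge N^{-1/4}$, the third follows from $\|U_n\|\le e^{Cnh}$. Otherwise it follows from $\E\|U_n\|\le e^{Cnh^2}$, a consequence of Lemma~\ref{lem:mean} and independence.

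Let $x_-,x_+$ be the most contracted unit vectors of $U_{-N}$ and $U_{N,n}$. They are independent of $U_n$. Both $|\det(w,x_-)|$ and $|\det(U_nw,x_+)|$ are at most $N^{A+1}D^{-6}$. Hence $|\det(U_nx_-,x_+)|\le D^{-3}$.

Condition on $x_\pm$, and use rotated coordinates in the domain and the range so that both become $e_1$. Then $U=U_n$ has $|U_{21}|\le D^{-3}$ and $\|U\|\le D$. Therefore $(2D)^{-1}\le|U_{11}|\le D$ and $|U_{22}|\le2/|U_{11}|$. If $2^k\le|U_{11}|<2^{k+1}$, then $U$ maps the rectangle $\mathcal R=\{|x_1|\le1,\ |x_2|\le D^{-2}\}$ into
\[
 \mathcal R_k=\{|x_1|\le6\cdot2^k,\ |x_2|\le3\cdot2^{-k}D^{-2}\}.
\]
Moreover,
\[
 \Prob(U_n\mathcal R\subset\mathcal R_k)\,|\mathcal R|
 \le\langle1_{\mathcal R_k},\Pi^n1_{\mathcal R}\rangle\le\sqrt{18}\,|\mathcal R|\,\|\Pi^n\| .
\]
There are $O(N)$ values of $k$, and $\|\Pi^n\|\le C\exp(-cN^{\gamma/2})$.
\end{proof}

We pass from one energy to all energies by counting intervals. Related reductions appear in \cite{Ch,JZ}.

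\begin{proposition}\label{prop:tail}
Almost surely, for all $f$ and all $\gamma>0$,
\[
 \sup_{t\in\R}\sum_{|n|\ge R}|\psi_t(n)|^2\le CR^{-\nu/2+\gamma}\qquad(R\ge1).
\]
\end{proposition}
\begin{proof}
Given $m$, put $N=\lfloor|m|/2\rfloor$. Consider the two subsets of $I_N$ consisting of the energies that are $N$-exceptional at $0$ and at $m$. They are independent. Each is the set where a symmetric $2\times2$ matrix, polynomial in $E$ of degree $O(N)$, has nonpositive trace or determinant. So each is a union of $O(N)$ closed intervals. If they meet, one contains an endpoint of an interval of the other. By conditioning and Lemma~\ref{lem:fixed}, this has probability $O(N^{-\infty})$. Almost surely, then, they are disjoint for all large $|m|$.

Let $(u_i)$ be a real orthonormal eigenbasis for the restriction of $H$ to a very large interval. If the eigenvalue of $u_i$ is in $I_N$, it is not exceptional at one of the two cells. Thus
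\[
 |u_i|_0\,|u_i|_m\le N^{-A}\sum_{|n|\le CN}u_i(n)^2 .
\]
Sum over $i$ and let the interval increase to $\Z$. For every continuous $g$ on $[-K,K]$ supported in $I_N$, we obtain
\begin{equation}\label{eq:correlator}
 |\langle\delta_n,g(H)\delta_k\rangle|\le CN^{1-A}\|g\|_\infty\qquad(m(n)=m,\ k\in\{-1,0\}).
\end{equation}

Choose a continuous $0\le g\le1$ that vanishes where $h(E)\le R^{-1/2+\gamma}$ and equals $1$ where $h(E)\ge2R^{-1/2+\gamma}$. Apply \eqref{eq:correlator} to $e^{-itE}gA_f$ and $e^{-itE}gB_f$. Since $A$ is arbitrary, $g(H)\psi_t$ has mass $O(R^{-\infty})$ on $R\le|n|\le2R$, uniformly in $t$. By \eqref{eq:mass}, $\|(1-g(H))\psi_t\|^2\le CR^{-\nu/2+O(\gamma)}$. Sum over dyadic shells and rename $\gamma$.
\end{proof}

\subsection{The front}
\begin{lemma}\label{lem:decay}
Fix $\gamma,y_0>0$. Let $z=E+i/T$, $|E|\le K$, $k\in\{-1,0\}$ and $m=m(n)$, with $|m|\le T^2$. Then $\E|G(n,k;z)|=O(T^{-\infty})$, uniformly in each of the following regions:
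\begin{enumerate}
\item[(a)] $|m|h(E)^2\ge T^\gamma$;
\item[(b)] $|m|\ge T^{2/3+\gamma}$;
\item[(c)] $d=2$, $E$ is on a hyperbolic side, $y_0T^{-1/3}\le h(E)\le T^{-1/4}$, and $|m|\ge T^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We only use scales $h\ge1/T$. For these, $Q\le CT$ and $|G(n,k;z)|\le CT\|\G_m\|$. In (a) and (c), take $h=h(E)$ and combine the first bound in \eqref{eq:green} with Proposition~\ref{prop:gap} or with \eqref{eq:hyp}.

In (b) we may assume $h(E)\le T^{-1/3}$, by (a). Take $h=C_1T^{-1/3}$, with $C_1$ so large that $|\zeta|\le c_0b_0^{-5}h^d$. Disjoint blocks are independent, and each is $b_0$-regular with probability at least $1/2$. The flux is monotone, so \eqref{eq:drop} gives
\[
 \E\bigl[\phi(w_m^\pm)/\phi(w_0^\pm)\bigr]\le Ce^{-c|m|/(Th)}\qquad(\pm m>0).
\]
Now use the second bound in \eqref{eq:green}.
\end{proof}

As in Damanik--Tcheremchantsev \cite{DT}, resolvent decay yields bounds at individual times. Insert (b) and \eqref{eq:tail} in the first identity of \eqref{eq:fourier}, with $T\in\T$ and $T/2\le t\le T$. Almost surely, for all $f,q,\gamma$,
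\begin{equation}\label{eq:front}
 \sum_{|n|\ge t^{2/3+\gamma}}\jb n^q|\psi_t(n)|^2=O(t^{-\infty}).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exp}]
By Proposition~\ref{prop:tail}, the shell $R\le|n|\le2R$ contributes at most $CR^{q-\nu/2+\gamma}$ to $M_q(t;f)$, for all $t$. If $2q<\nu$, this is summable over dyadic $R$ for small $\gamma$. Otherwise, \eqref{eq:front} lets us stop at $R=t^{2/3+\gamma}$, and $M_q(t;f)\le t^{(2q-\nu)/3+o(1)}$.
\end{proof}

\section{Lower bounds for centered laws}\label{sec:centered}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exp} for $\bar v=0$]
Apply \eqref{eq:pair} to each term of the exponential series. This gives
\begin{equation}\label{eq:conserve}
 \sum_n\psi_t(n)u_z^A(n)=e^{-itz}A_f(z),\qquad
 \sum_n\psi_t(n)u_z^B(n)=e^{-itz}B_f(z).
\end{equation}
The sums converge locally uniformly in $z$, since solutions grow at most exponentially. We will differentiate these identities at a critical energy with $\nu_j=\nu$.

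Almost surely, for large $N$, every sum of consecutive $v_m$ with $|m|\le N$ has modulus at most $N^{1/2+\gamma}$. Apply \eqref{eq:shear} on each side of the origin, with $h=N^{-1/2-\gamma}$ and $b=1$. For $|z-E_j|\le h/N$ and $|n|\le N$, it gives $|u_z^A(n)|\le C$ and $|u_z^B(n)|\le C/h$. By Cauchy's estimates, for all $k$ and all $\gamma>0$, at $z=E_j$,
\[
 |\partial_z^ku_z^A(n)|\le C\jb n^{3k/2+\gamma},\qquad
 |\partial_z^ku_z^B(n)|\le C\jb n^{(3k+1)/2+\gamma}.
\]

Let $l\ge1$. If $\nu=6r_j+2$, differentiate the first identity in \eqref{eq:conserve} $r_j+l$ times. If $\nu=6s_j+4$, differentiate the second one $s_j+l$ times. In either case the right side is $e^{-itE_j}$ times a polynomial in $t$ of degree exactly $l$. Hence, for large $t$,
\[
 ct^{l}\le\sum_n|\psi_t(n)|\jb n^{\nu/4+3l/2-1/2+\gamma}
 \le C\,M_{\nu/2+3l+3\gamma}(t;f)^{1/2}.
\]
Given $q$, choose $l$ with $3l>q$. By \eqref{eq:front},
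\[
 ct^{2l}\le t^{(2/3+\gamma)(\nu/2+3l+3\gamma-q)}M_q(t;f)+1 .
\]
Letting $\gamma\downarrow0$ gives $M_q(t;f)\ge t^{(2q-\nu)/3-o(1)}$. Finally, $M_q(t;f)\ge\|f\|^2$.
\end{proof}

\section{Self-averaging over energies}\label{sec:lln}

From now on $\bar v\ne0$. Replacing $(v,f(n))$ by $(-v,(-1)^n\overline{f(n)})$ preserves $|\psi_t(n)|$ and exchanges $j$ with $p-j$. So we assume $\bar v>0$. Fix $j$ and $y_0>0$, and parametrize the elliptic side by
\[
 L=T^{2/3},\qquad h=yL^{-1/2},\qquad E=E_j-h^2,\qquad z=E+i/T,\qquad y_0\le y\le4T^{1/12}.
\]
Write $\G_m(y)$ for the Green matrix, and put $\xi(y)=\xi_jy^{-2}$, $\eta(y)=\eta_jy^{-3}$. The norm in $L^k(\Prob)$ is $\|\cdot\|_k$.

Let $O_\theta=e^{\theta J}$. By \eqref{eq:meanmatrix} there is $\sP\in\mathrm{SL}(2,\R)$ with
\begin{equation}\label{eq:P}
 \sP^{-1}\bar C(E)\sP=O_\kappa,\qquad
 \sP=\operatorname{diag}(\tau,\tau^{-1})+O(h),\qquad\tau=(a/\bar v)^{1/4}.
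\end{equation}
Explicitly, its columns are a common multiple of $e_1$ and $(\bar C-\cos\kappa)e_1/\sin\kappa$. Set $\widehat\G_m=\sP^{-1}\G_m(\sP^{-1})^t$.

\subsection{A priori estimates}
\begin{lemma}\label{lem:envelope}
For each $k\ge2$ there are $C,c>0$ with $\|Q_m^\pm\|_k\le Cy^{3/2}$ and $\|\G_m(y)\|_k\le Cy^6e^{-cy^2|m|/L}$.
\end{lemma}
\begin{proof}
We have $\bar C(z)-\bar C(E)=O(1/(Th))=O(h^2)$. So Lemma~\ref{lem:mean} applies at $z$ with $N=\lceil h^{-2}\rceil$. The largest norm $\Xi$ of a transfer matrix within $N$ cells of $m$ therefore has bounded moments.

With probability $1-O(T^{-\infty})$, all blocks at scale $C_1h$ in this range are $b_0$-regular. For a large constant $C_1$, \eqref{eq:observe} applies to them; the norms at scales $h$ and $C_1h$ are equivalent. A solution then has mass at least $cN\Xi^{-2}\|w_m\|^2$ on each side of $m$. By \eqref{eq:flux},
\[
 (Q_m^\pm)^2\le CTh\,\Xi^2/N\le Cy^3\Xi^2 .
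\]
On the remaining event use $Q_m^\pm\le CT$. The bound on $\G_m$ follows from \eqref{eq:green}, Cauchy--Schwarz and Proposition~\ref{prop:gap}.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $0<\eta\le\eta(y_0)$ and $x_*\ge|x|+2$. Let $\widetilde Y^\pm$ be any nonzero solutions of \eqref{eq:dirac} with $\pm\phi(\widetilde Y^\pm(\pm x_*))\ge0$. Build $\widetilde g$ from them as in \eqref{eq:g}. Then, for each $k$,
\[
 \|\widetilde g(x)\|_k\le C\eta^{-1},\qquad
 \|\widetilde g(x)-g_\eta(x)\|_k\le C\eta^{-2}e^{-2\eta(x_*-1-|x|)} .
\]
If $\widetilde Y^\pm(\pm x_*)$ are unit vectors, then also $\|1/\det(\widetilde Y^+,\widetilde Y^-)\|_k\le C\eta^{-1}$.
\end{lemma}
\begin{proof}
The flow has determinant one, and its real noise preserves flux. Thus
\begin{equation}\label{eq:cflux}
 \frac d{dx}\phi(Y)=-\eta\|Y\|^2\le-2\eta|\phi(Y)| .
\end{equation}
Let $\Xi_s$ be the largest norm of the flow within $[s-1,s+1]$. It has bounded moments. If $\phi(Y(x_*))\ge0$ and $s\le x_*-1$, then
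\begin{equation}\label{eq:cobs}
 \phi(Y(s))\ge\eta\int_s^{s+1}\|Y\|^2\ge\eta\,\Xi_s^{-2}\max_{[s,s+1]}\|Y\|^2 .
\end{equation}
There is a symmetric bound on the left. With \eqref{eq:det}, these give the first and third assertions.

Let $x>0$, and let $Y,\widetilde Y$ have nonnegative flux at $x_*$ and flux $1$ at $x$. Average $|\det(Y,\widetilde Y)|\le\|Y\|\|\widetilde Y\|$ over $[x_*-1,x_*]$ and use \eqref{eq:cflux}. This gives
\[
 |\det(Y,\widetilde Y)|\le\eta^{-1}e^{-2\eta(x_*-1-x)} .
\]
In particular the Weyl discs shrink to a point, so $Y^+$ exists and is unique up to a factor. For any solution $Z$ with nonpositive flux at $-x_*$,
\[
 \Bigl\|\frac{Y(x)}{\det(Y,Z)}-\frac{\widetilde Y(x)}{\det(\widetilde Y,Z)}\Bigr\|\,\|Z(0)\|
 =\frac{|\det(Y,\widetilde Y)|\,\|Z(x)\|\|Z(0)\|}{|\det(Y,Z)\det(\widetilde Y,Z)|}
 \le\frac{\Xi_x\Xi_0}\eta|\det(Y,\widetilde Y)|,
\]
by \eqref{eq:det} and the left version of \eqref{eq:cobs}. This bounds the effect of changing the right solution. Changing the left solution, and the case $x<0$, are handled in the same way.
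\end{proof}

\subsection{Decorrelation of two energies}
Diffusion limits of weakly random transfer matrices, and the removal of their scalar noise by a rotation, are known; see \cite{KVV,DL}. We need a quantitative statement for two energies at once.

Let $D(\G)$ be one of the three functions $\operatorname{tr}(\G^*\G)$, $\phi(\G e_1)$, $\phi(\G e_2)$. Each is invariant under $\G\mapsto O_\theta\G$. Put $\lambda=(\log T)^{1/100}$ and
\[
 \bar D(y,x)=\E D\bigl(g_{\eta(y)}(x/\xi(y))\bigr),\qquad
 \Delta_m(y)=D(\widehat\G_m(y))-\bar D(y,m/L).
\]

\begin{proposition}\label{prop:cov}
Uniformly for $0<|m|\le\lambda L$ and $y,y'\in[y_0,\lambda]$ with $|y-y'|\ge T^{-1/10}$,
\[
 \E[\Delta_m(y)\Delta_m(y')]=O(\lambda^{-\infty}).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the rotating frame.} Put $X_n=O_{-\kappa n}\sP^{-1}w_n$ and $S(n)=\cos(2\kappa n)S_1+\sin(2\kappa n)S_2$. Conjugation by $O_{\kappa n}$ turns $2\sN$ into $S(n)+J$, and $2\sN^t$ into $S(n)-J$. By \eqref{eq:cell} and \eqref{eq:P}, the matrix taking $X_n$ to $X_{n+1}$ is
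\begin{equation}\label{eq:step}
 I+\frac{i\beta_1}L\bigl(S(n)-J\bigr)
 +\frac{\beta_2(v_n-\bar v)}{\sigma\sqrt L}\bigl(S(n)+J+O(h)\bigr)+O(\lambda L^{-3/2}).
\end{equation}
Here $\beta_1=\sqrt{a\bar v}/(2y)$, $\beta_2=\sigma\tau^2y/2$, and the $O(h)$ term is not random. We compare this recursion, at $x=n/L$, with the It\^o equation
\begin{equation}\label{eq:sde}
 dX=-i\beta_1JX\,dx+\beta_2JX\,dW_0+\frac{\beta_2}{\sqrt2}\bigl(S_1X\,dW_1+S_2X\,dW_2\bigr).
\end{equation}
For $y'$ we use the same $W_0$ and new independent Brownian motions $W_1',W_2'$.

\emph{Step 2: weak approximation.} Let $N=\lceil\lambda^{10}L\rceil$. Let $\mathbf V$ be the pair of products of \eqref{eq:step}, for $y$ and $y'$, over a subinterval of $[-N,N]$. Let $\mathbf V^c$ be the corresponding pair of flows of \eqref{eq:sde}. Their $k$th moments are at most $e^{C_k\lambda^{12}}$. For the products this follows from Lemma~\ref{lem:mean} on stretches of length $h^{-2}$. We claim that
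\begin{equation}\label{eq:weak}
 |\E\Psi(\mathbf V)-\E\Psi(\mathbf V^c)|\le CT^{-1/5}\|\Psi\|_{C^4}
\end{equation}
for smooth compactly supported functions $\Psi$ of the real and imaginary parts of the entries.

Normalize $\|\Psi\|_{C^4}=1$. Let $\Psi_n(\mathbf U)$ be the mean of $\Psi$ at the right endpoint, for the diffusion started from $\mathbf U$ at $n/L$. The flow is linear, so $\|\Psi_n\|_{C^4}\le e^{C\lambda^{12}}$. Let $\mathbf V_n$ be the partial products. Taylor's formula, \eqref{eq:step} and the backward Kolmogorov equation give
\[
 \E\Psi_{n+1}(\mathbf V_{n+1})-\E\Psi_n(\mathbf V_n)
 =\frac1L\sum_\omega e^{i\omega n}\,\E(\mathcal L_\omega\Psi_n)(\mathbf V_n)+O(L^{-3/2}e^{C\lambda^{12}}).
\]
The $\mathcal L_\omega$ are differential operators of order at most two. Their coefficients are polynomials of degree at most two and size $O(\lambda^2)$, independent of $n$. The frequencies are
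\[
 \pm2\kappa,\quad\pm4\kappa,\quad\pm2\kappa',\quad\pm4\kappa',\quad\pm2\kappa\pm2\kappa' .
\]
The term of frequency zero has cancelled because it is the generator of the pair \eqref{eq:sde}. Indeed, the constant part of $(S(n)+J)^{\otimes2}$ is $J^{\otimes2}+\frac12(S_1^{\otimes2}+S_2^{\otimes2})$, and that of the mixed product is $J^{\otimes2}$.

The same expansion shows that $\E(\mathcal L_\omega\Psi_n)(\mathbf V_n)$ changes by $O(L^{-1}e^{C\lambda^{12}})$ per step. Every listed frequency satisfies $cT^{-1/3-1/10}\le|\omega|\le1$. Summation by parts therefore bounds the total error by
\[
 e^{C\lambda^{12}}\bigl(L^{-1}T^{1/3+1/10}+L^{-1/2}\bigr)=T^{-7/30+o(1)} .
\]
This proves \eqref{eq:weak}.

\emph{Step 3: the Green matrix.} Normalize the Weyl solutions so that $x^\pm=X^\pm_{\pm N}$ are unit vectors. They satisfy $\pm\phi(x^\pm)>0$, and can be chosen to depend only on the $v_n$ with $n\notin[-N,N)$. Cut $[-N,N]$ at $0$ and $m$, and let $V_1,V_2,V_3$ be the three products, from left to right. Inverses are adjugates. So $D(\widehat\G_m)$ is a polynomial of bounded degree in the real coordinates of $V_i,x^\pm$, divided by $|\mathcal W|^2$, where
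\[
 \mathcal W=\det(x^+,V_3V_2V_1x^-).
\]
Define the continuum version by using the flows of \eqref{eq:sde}, independent of $x^\pm$, in place of the $V_i$.

Set $X=O_{\beta_2W_0}Y$, with $W_0(0)=0$. By It\^o's formula,
\[
 dY=-i\beta_1JY\,dx+\frac{\beta_2}{\sqrt2}\bigl(S_1Y\circ d\widetilde W_1+S_2Y\circ d\widetilde W_2\bigr),
\]
where $d\widetilde W$ is a $W_0$-dependent rotation of $(dW_1,dW_2)$. Conditioning on $W_0$ shows that the new noises for $y$ and $y'$ are independent planar Brownian motions. Since $2/\beta_2^2=\xi(y)$ and $\beta_1\xi(y)=\eta(y)$, this is \eqref{eq:dirac} in the length unit $\xi(y)$. The rotation preserves $D$ and the flux. So Lemma~\ref{lem:weyl} applies, with $x_*=N/(L\xi(y))$.

In both models, every moment of $\|V_i\|$ and of $1/|\mathcal W|$ is $T^{o(1)}$. For $1/|\mathcal W|$ use \eqref{eq:apriori} and Lemmas~\ref{lem:envelope} and~\ref{lem:weyl}. At a cost $O(T^{-\infty})$ we may thus insert smooth cutoffs to $\|V_i\|\le T^\gamma$ and $|\mathcal W|\ge T^{-\gamma}$, at both energies. The resulting functions have $C^4$ norm $O(T^{C\gamma})$, uniformly in the boundary vectors. Take $\gamma$ small, condition on these vectors, and apply \eqref{eq:weak} to the three independent intervals in turn. It follows that $\E D(\widehat\G_m(y))$ and $\E[D(\widehat\G_m(y))D(\widehat\G_m(y'))]$ agree with their continuum versions up to $O(T^{-1/10})$.

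Finally, $\eta(y)\ge c\lambda^{-3}$ and $x_*-|m|/(L\xi(y))\ge c\lambda^{10}$. Lemma~\ref{lem:weyl} therefore removes the boundary vectors at a cost $O(\lambda^{-\infty})$. The two remaining Green functions are independent, and the proposition follows.
\end{proof}

\begin{corollary}\label{cor:lln}
Almost surely, as $T\to\infty$ in $\T$, the following holds. For all $y_0,\rho,l>0$ and $0<\theta<1$,
\begin{equation}\label{eq:Z}
 \int_{y_0}^{4T^{1/12}}\frac1L\sum_{|m|\ge\rho y^{\theta-2}L}\Bigl(1+y+\frac{|m|}L\Bigr)^l\|\G_m(y)\|^2\,dy=O(1).
\end{equation}
For $D(\G)=\phi(\G e_k)$ and every continuous $\Theta$ with compact support in $(0,\infty)\times(\R\setminus\{0\})$,
\begin{equation}\label{eq:lln}
 \int\frac1L\sum_m\Theta(y,m/L)D(\widehat\G_m(y))\,dy\longrightarrow\iint\Theta\,\bar D\,dx\,dy .
\end{equation}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:envelope}, the left side of \eqref{eq:Z} has bounded mean. Its part outside the box $y\le\lambda$, $|m|\le\lambda L$ has mean $O(\lambda^{-\infty})$.

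In the box, $\|\Delta_m(y)\|_2\le\lambda^C$. So for any deterministic weight $|\Theta|\le\lambda^C$, Proposition~\ref{prop:cov} gives
\[
 \Bigl\|\int_{y_0}^\lambda\Theta(y,m/L)\Delta_m(y)\,dy\Bigr\|_2=O(\lambda^{-\infty}).
\]
The bound survives the sum $L^{-1}\sum_m$. At the $n$th point of $\T$ we have $\lambda=n^{1/200}$, so these errors tend to zero almost surely.

Taking $D=\operatorname{tr}(\G^*\G)$ proves \eqref{eq:Z}. For the flux, $\bar D(y,\cdot)$ is bounded and monotone on each half-line, so its Riemann sums converge. This proves \eqref{eq:lln} for a countable dense family of $\Theta$, and \eqref{eq:Z} extends it to all $\Theta$.
\end{proof}

\section{Sharp bounds and leading constants}\label{sec:sharp}

We keep $\bar v>0$, $L=T^{2/3}$ and $z=E+i/T$, with $T\in\T$. Note that $T^\alpha=L^{q-\nu/2}$. By Lemma~\ref{lem:decay}(a),(c), almost surely and for every $y_0>0$,
\begin{equation}\label{eq:negligible}
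 \sum_{LT^{-1/12}\le|m(n)|\le T^2}\ \int_{\R\setminus\bigcup_j[E_j-T^{-1/2},\,E_j+y_0^2/L]}
 \bigl(|u_z(n)|+|u_z(n)|^2\bigr)\,dE=O(T^{-\infty}).
\end{equation}
On an elliptic side with $y\ge y_0$, \eqref{eq:source} gives
\begin{equation}\label{eq:wbound}
 \|w_m\|^2\le Ch^{\nu-3}\|\G_m(y)\|^2,\qquad |dE|=2hL^{-1/2}dy .
\end{equation}

In the central windows we use the scale $h=C_1L^{-1/2}$, with $C_1$ large. Almost surely, for large $T$, all blocks within $2T$ cells of the origin are $b_0$-regular. By \eqref{eq:drop}, the mass of $u_z$ beyond cell $m$ is then at most $Ce^{-c|m|/L}\sum_{n\notin F_f}|u_z(n)|^2$ in this range. Together with \eqref{eq:observe} and \eqref{eq:poisson}, this gives, for each $\rho>0$ and $s\in\R$,
\begin{equation}\label{eq:central}
 \int_{|E-E_j|\le2/L}\ \sum_{\rho L\le|m|\le T+1}|m|^s\|w_m\|^2\,dE\le CTL^{s-\nu/2}.
\end{equation}

\subsection{The pointwise upper bound}
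\begin{proposition}\label{prop:upper}
Almost surely, $M_q(t;f)\le C(1+t)^\alpha$ for $t\ge0$ whenever $\alpha>0$.
\end{proposition}
\begin{proof}
Let $T/2\le t\le T$. Cells with $|m|\le LT^{-1/12}$ contribute $o(T^\alpha)$, by Proposition~\ref{prop:tail}. Cells with $|m|\ge T$ are negligible by \eqref{eq:front}.

For the other cells we decompose in energy. Fix a smooth $0\le\vartheta\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For each $j$ put $\vartheta_0(E)=\vartheta(L(E-E_j))$ and
\[
 \vartheta_k(E)=1_{E<E_j}\bigl[\vartheta(4^{-k}L(E-E_j))-\vartheta(4^{1-k}L(E-E_j))\bigr],
 \qquad1\le k\le\lceil\log_2T^{1/12}\rceil .
\]
Let $h_k=2^kL^{-1/2}$ and $\check\vartheta_k(s)=(2\pi)^{-1}\int\vartheta_k(E)e^{-isE}dE$. Define, for all real $t$,
\[
 \psi_t^{j,k}=\frac1{2\pi i}\int\vartheta_k(E)e^{-itE}u_z\,dE
 =\int_{s<t}\check\vartheta_k(s)e^{-(t-s)/T}\psi_{t-s}\,ds .
\]
By \eqref{eq:fourier} and \eqref{eq:negligible}, $e^{-t/T}\psi_t=\sum_{j,k}\psi_t^{j,k}+O(T^{-\infty})$ on the remaining cells. Choose $\theta\in(0,1)$ with $\nu+(\theta-2)q<0$, and split each piece at $R_k=2^{k(\theta-2)}L$.

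\emph{Inner part.} The function $e^{isE_j}\check\vartheta_k(s)$ is $h_k^2$ times one of two fixed Schwartz functions of $h_k^2s$, and $h_k^2T\ge T^{1/3}$. Insert a smooth cutoff to $|s|\le T/4$ and integrate by parts. For $T/2\le t\le T$, this shows that $\psi_t^{j,k}=F(H)f$ with
\[
 |F(E')|\le C_A\bigl(1+|E'-E_j|/h_k^2\bigr)^{-A}+O(T^{-\infty})
\]
for every $A$. By \eqref{eq:mass}, $\|\psi_t^{j,k}\|^2\le Ch_k^\nu$. So cells with $|m|\le2R_k$ contribute at most $CR_k^qh_k^\nu=C2^{k(\nu+(\theta-2)q)}T^\alpha$.

\emph{Outer part.} Take a weight $\chi(m)\ge0$ that vanishes for $|m|\le R_k$, equals $\min\{|m|,T\}^q$ for $|m|\ge2R_k$, and has increments $O(|m|^{q-1})$. Off the support of $f$, the function $\psi^{j,k}$ solves $i\partial_t\psi=(H-i/T)\psi$. It tends to zero in $\ell^2$ as $t\to-\infty$. The damping has a favorable sign, so
\[
 \frac d{dt}\sum_n\chi(m(n))|\psi^{j,k}_t(n)|^2
 \le C\sum_{R_k\le|m|\le T+1}|m|^{q-1}|\psi_t^{j,k}(pm)|\,|\psi_t^{j,k}(pm-1)| .
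\]
Integrate from $-\infty$ and use Plancherel's theorem. For every $t$,
\[
 \sum_n\chi(m(n))|\psi_t^{j,k}(n)|^2
 \le Ch_k\int\vartheta_k(E)^2\sum_{R_k\le|m|\le T+1}|m|^{q-1}\|w_m\|^2\,dE,
\]
where $w_m$ may be taken at any scale comparable to $h_k$. For $k=0$ this is $O(T^\alpha)$, by \eqref{eq:central}. For $k\ge1$, \eqref{eq:wbound} bounds it by
\[
 CT^\alpha\int_{y\asymp2^k}y^{\nu-1}\frac1L\sum_{|m|\ge R_k}|m/L|^{q-1}\|\G_m(y)\|^2dy
 \le C2^{-k}T^\alpha .
\]
The last step is \eqref{eq:Z} with $l$ large. Thus the $q$th moment of $\psi_t^{j,k}$ on $|m|\le T$ is at most $C2^{-ck}T^\alpha$. The triangle inequality in weighted $\ell^2$ completes the proof.
\end{proof}

\subsection{The time-averaged profile}
For nonnegative $\chi\in C_c^\infty(\R\setminus\{0\})$, put $F_\chi(t)=\sum_n\chi(m(n)/L)|\psi_t(n)|^2$.

\begin{proposition}\label{prop:profile}
Almost surely, for all $f$ and $\chi$, as $T\to\infty$ in $\T$,
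\begin{multline}\label{eq:profile}
 L^{\nu/2}\,\frac2T\int_0^\infty e^{-2t/T}F_\chi(t)\,dt\\
 \longrightarrow\frac2\pi\sum_{j:\,\nu_j=\nu}c_j(f)\int_0^\infty y^{\nu-1}\eta(y)\,
 \E\int_\R\chi(\xi(y)x)\|g_{\eta(y)}(x)e_1\|^2\,dx\,dy ,
\end{multline}
where $\xi(y)$ and $\eta(y)$ are those of $E_j$.
\end{proposition}
\begin{proof}
By \eqref{eq:fourier}, the time average equals $\pi^{-1}$ times the integral over $E$ of
\[
 \frac1T\sum_n\chi(m(n)/L)|u_z(n)|^2
 =h\sum_m\bigl[\chi(m/L)-\chi((m-1)/L)\bigr]\phi(w_m).
\]
This identity follows from \eqref{eq:flux}. After multiplication by $L^{\nu/2}$, the windows $|E-E_j|\le y_0^2/L$ contribute $O(y_0^\nu)$, by \eqref{eq:poisson}. Elliptic energies with $y_1\le y\le T^{1/12}$ contribute $O(1/y_1)$, by \eqref{eq:wbound} and \eqref{eq:Z}. By \eqref{eq:negligible}, only elliptic energies with $y_0\le y\le y_1$ remain.

For these, $\zeta=-h^2(1+o(1))$. Hence
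\[
 (hB_f(z),A_f(z))^t=\pm h^{(\nu_j-1)/2}\bigl(c\,e_k+o(1)\bigr).
\]
If $r_j\le s_j$, then $k=2$ and $c$ is the leading Taylor coefficient of $A_f$ at $E_j$. Otherwise $k=1$ and $c$ is that of $B_f$. By \eqref{eq:source} and \eqref{eq:P},
\[
 \phi(w_m)=h^{\nu_j-3}\bigl(c_j(f)\,\phi(\widehat\G_me_k)+o(1)\|\G_m\|^2\bigr).
\]
By Corollary~\ref{cor:lln}, these energies contribute
\[
 \frac2\pi L^{(\nu-\nu_j)/2}\Bigl(c_j(f)\int_{y_0}^{y_1}y^{\nu_j-1}\int_\R\chi'(x)\bar D(y,x)\,dx\,dy+o(1)\Bigr).
\]
Integrate by parts in $x$ using \eqref{eq:cflux}. The law of \eqref{eq:dirac} is invariant under constant rotations, so $e_k$ may be replaced by $e_1$. Now let $y_0\downarrow0$ and $y_1\uparrow\infty$.
\end{proof}

\subsection{Removal of the time average}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Let $\chi_\rho$ be $|px|^q$ times a smooth cutoff with values in $[0,1]$, equal to $1$ on $2\rho\le|x|\le1/(2\rho)$ and supported in $\rho\le|x|\le1/\rho$. Fix $q'\in(\nu/2,q)$. Then
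\[
 |M_q(t;f)-L^qF_{\chi_\rho}(t)|\le C(\rho L)^{q-q'}M_{q'}(t;f)+C\rho L^{-1}M_{q+1}(t;f)+o(1)M_q(t;f)
\]
as $T\to\infty$. Proposition~\ref{prop:upper} gives, uniformly in $t\ge0$,
\begin{equation}\label{eq:cutoff}
 |M_q(t;f)-L^qF_{\chi_\rho}(t)|\le(C\rho^c+o(1))\,T^\alpha(1+t/T)^{\alpha+1}.
\end{equation}
Average in time, apply \eqref{eq:profile}, and let $\rho\downarrow0$. After the substitution $\eta=\eta_jy^{-3}$, we obtain
\begin{equation}\label{eq:abel}
 \frac{\M_q(T;f)}{T^\alpha}\longrightarrow
 C_*:=\frac2{3\pi}\sum_{j:\,\nu_j=\nu}c_j(f)(p\xi_j)^q\eta_j^{-\alpha}\int_0^\infty\eta^{\alpha-1}\Phi_q(\eta)\,d\eta .
\end{equation}
This constant is positive, and it is finite by Proposition~\ref{prop:upper}. The function $T\M_q(T;f)$ increases, and the ratio of consecutive points of $\T$ tends to $1$. So \eqref{eq:abel} holds along all real $T$. Karamata's Tauberian theorem for Laplace transforms of nonnegative functions gives
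\begin{equation}\label{eq:cesaro}
 \int_0^tM_q(s;f)\,ds\sim\frac{2^\alpha C_*}{\Gamma(\alpha+2)}\,t^{\alpha+1}.
\end{equation}

It remains to exclude oscillation. Write $\sum'$ for the sum over $\rho L/2\le|m|\le2L/\rho$. The weight in $F_{\chi_\rho}$ is constant on cells, so
\[
 |F_{\chi_\rho}'(t)|\le\frac{C_\rho}L
 \Bigl(\sum\nolimits'|\psi_t(pm-1)|^2\Bigr)^{1/2}\Bigl(\sum\nolimits'|\psi_t(pm)|^2\Bigr)^{1/2}.
\]
For $t\le T$, the first sum is $O_\rho(L^{-\nu/2})$ by Proposition~\ref{prop:upper}. The second sum involves only the random sites, where $|u_z(pm)|\le h\|w_m\|$. So \eqref{eq:fourier}, \eqref{eq:Z} and \eqref{eq:negligible}--\eqref{eq:central} give
\[
 \int_0^T\sum\nolimits'|\psi_t(pm)|^2dt\le C\int_\R\sum\nolimits'|u_z(pm)|^2dE\le C_\rho L^{(1-\nu)/2}.
\]
By Cauchy--Schwarz and \eqref{eq:cutoff}, for $t,t'\in[T/2,T]$,
\[
 |M_q(t';f)-M_q(t;f)|\le\Bigl(C\rho^c+C_\rho\sqrt{|t'-t|/T}+o(1)\Bigr)T^\alpha .
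\]
Average over $t'\in[t,(1+\delta)t]$ and use \eqref{eq:cesaro}. Let $t\to\infty$, then $\delta\downarrow0$, then $\rho\downarrow0$. This proves $t^{-\alpha}M_q(t;f)\to2^\alpha C_*/\Gamma(\alpha+1)$, which is (i). Together with $M_q\ge\|f\|^2$, it also completes the proof of Theorem~\ref{thm:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Proposition~\ref{prop:profile} does not involve $q$. For $\alpha=0$ it gives, with the monotonicity of $T\M_q$,
\[
 \liminf_{T\to\infty}\M_q(T;f)\ge c\int_0^\infty\Phi_q(\eta)\,\frac{d\eta}\eta .
\]
So it suffices to bound $\Phi_q$ below on $(0,1]$.

Let $m_\pm$ be the slopes of $Y^\pm(0)$. By \eqref{eq:cflux},
\[
 \mathfrak m:=\eta\int_\R\|g_\eta(x)e_1\|^2dx=\im\frac1{m_--m_+}.
\]
Let $\Xi$ be the largest norm of the flow within $[-1,1]$. The part of this integral over $|x|\le1/2$ is at most $\Xi^2$ times the part over $1/2\le|x|\le1$. Hence $\Phi_q(\eta)\ge c\,\E[\Xi^{-2}\mathfrak m]$.

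Write $Y^\pm(\pm1)$ as a multiple of $(1,\pm i)^t+\varrho_\pm(1,\mp i)^t$, with $|\varrho_\pm|<1$. The variables $\varrho_\pm$ have rotation-invariant laws. They are independent of each other and of the noise in $[-1,1]$. Given that noise, $\mathfrak m$ is positive and harmonic in each $\varrho_\pm$. Its conditional mean is therefore its value at $\varrho_\pm=0$. There $\pm\phi(Y^\pm(0))\ge1$ and $\|Y^\pm(0)\|^2\le2\Xi^2$, so $\mathfrak m\ge c\,\Xi^{-6}$. Thus $\Phi_q(\eta)\ge c\,\E\,\Xi^{-8}\ge c'>0$ for $\eta\le1$.
\end{proof}

\subsection{Further questions}
For centered laws we have determined the exponents and proved boundedness for $2q<\nu$, but we have not found the leading term. The averaging over energies is absent in that case, and we expect $t^{-\alpha}M_q(t;f)$ to converge only in distribution. At $2q=\nu$ the growth is $t^{o(1)}$. We do not determine its rate, nor, for centered laws, whether the moment is unbounded. Unbounded single-site laws are not treated.

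\end{document}
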